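\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\GG}{\mathcal G}
\newcommand{\EE}{\mathcal E}
\newcommand{\DD}{\mathcal D}
\newcommand{\VV}{\mathcal V}
\newcommand{\FF}{\mathscr F}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}

\begin{document}

\title[Heat-kernel decay among dynamic conductances]{Worst-case heat-kernel decay in the\\ dynamic random conductance model}
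\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the random walk on $\Z^d$ among bounded conductances that evolve in time, independently on different edges, according to an arbitrary stationary law. Buckley showed that the quenched return probability can decay almost as slowly as $1/t$, and Biskup, Louidor, Rozinov and Vandenberg-Rodes raised the question whether anything slower is possible. We answer it with no mixing or moment assumption on the dynamics. In $d\ge3$ the return probability has an integrable non-increasing majorant. It is therefore $o(1/t)$, and this cannot be improved. In $d=2$ it is at most $1/t$ times a power of $\log t$, and a logarithmic correction does occur, in contrast with static environments. The maximum of the heat kernel over the endpoint obeys a different law: it is $o(t^{-d/(d+2)})$ in all $d\ge2$, which is again optimal.
\end{abstract}

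\maketitle

\section{Introduction}

\subsection{Motivation}
The random walk among bounded, positive i.i.d.\ conductances on $\Z^d$, $d\ge2$, scales to Brownian motion whatever the law of the conductances (Mathieu~\cite{Ma}, Biskup and Prescott~\cite{BP}). Its heat kernel is more fragile. The walk may hide behind weak edges near its starting point, and this can make a return far more likely than the invariance principle suggests. The extent of the effect was determined by Berger, Biskup, Hoffman and Kozma~\cite{BBHK}, Biskup and Boukhadra~\cite{BiBo}, and Biskup, Louidor, Rozinov and Vandenberg-Rodes~\cite{BLRV}. These papers give upper bounds that hold for every law, and examples that match them.

The same problem arises when the conductances change in time. Such environments appear in the study of gradient fields, of dynamical percolation and of interacting particle systems, where a heat-kernel bound is often the first thing one needs. The available bounds assume, in one form or another, that edges do not stay weak for too long. Buckley~\cite{Bu} discovered that without such an assumption the decay can be slower than in any static environment. In this paper we find out how slow it can be.

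\subsection{Model and known facts}
Let $d\ge2$. Each nearest-neighbor edge $b=\langle x,y\rangle$ of $\Z^d$ carries a conductance $\omega_t(b)=\omega_t(x,y)\in[0,1]$, measurable in $t\in\R$. We consider the variable-speed walk $X$, whose generator at time $t$ is
\begin{equation}
L_tf(x):=\sum_{y\sim x}\omega_t(x,y)\bigl(f(y)-f(x)\bigr).
\end{equation}
Its law when started from $x$ at time $s$ is $P^{s,x}_\omega$, and $P_\omega:=P_\omega^{0,0}$. The heat kernel is
\begin{equation}
p_\omega(s,x;t,y):=P_\omega^{s,x}(X_t=y).
\end{equation}
The environment $\omega$ is random, with law $\PP$ and expectation $\E$.

For static i.i.d.\ conductances, the probability that the discrete-time walk returns at time $2n$ is almost surely
\begin{equation}\label{E:static}
O(n^{-d/2})\ \text{ in } d=2,3,\qquad o(n^{-2}\log n)\ \text{ in } d=4,\qquad o(n^{-2})\ \text{ in } d\ge5,
\end{equation}
and none of these bounds can be improved \cite{BBHK,BiBo,BLRV}. The rate $n^{-2}$ comes from a trap surrounded by conductances of order $1/n$. The walk pays a factor $1/n$ to enter and another one to leave on time.

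For dynamic conductances that are bounded away from zero, the decay is diffusive (Giacomin, Olla and Spohn~\cite{GOS}, Delmotte and Deuschel~\cite{DD}). Mourrat and Otto~\cite{MO} extended this to degenerate environments under moment conditions; see \cite{ACSY} for a recent development of their method. Limit theorems under moment conditions were proved by Andres, Chiarini and Slowik~\cite{ACS} and by Biskup and Rodriguez~\cite{BR}. Evolving sets give further bounds when the isoperimetry is under quantitative control~\cite{DHMP,PSS}.

In Buckley's example the walk still pays to enter a trap, but the trap later opens by itself. At that moment the return probability is close to $1/t$. Commenting on this, the authors of \cite[Section~1.2]{BLRV} left open whether $1/t$ is the slowest possible decay under suitable mixing assumptions on the dynamics. To our knowledge, no rate of decay has been established that is valid for all stationary edge dynamics.

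\subsection{Problems to be addressed here}
Our main task is to answer this question when different edges evolve independently (Theorem~\ref{thm:return}). It turns out that no mixing in time is needed at all.

The proof of \eqref{E:static} relies on two facts: the return probability is monotone in time, and there is a fixed infinite component of strong edges on which to observe the walk. Both fail here. Every edge may be closed for arbitrarily long periods. Moreover, an almost sure bound must hold at \emph{all} large times, including those at which the environment near the origin is highly atypical.

The second task is to bound the heat kernel uniformly in its endpoint (Theorem~\ref{thm:sup}). Here a mechanism without static counterpart takes over, and the decay can be much slower than $1/t$. Finally, we construct an environment that exhibits both worst cases (Theorem~\ref{thm:lower}).

\section{Assumptions and Results}

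\subsection{Setup and assumptions}
We write $|x|$ for the $\ell^\infty$-norm, $B(x,r):=\{y\in\Z^d\colon|y-x|\le r\}$ and $B_r:=B(0,r)$. The exit time from $B_R$ is $S_R$, the coordinate vectors are $e_1,\dots,e_d$, and $\partial\Lambda$ is the set of edges with exactly one endpoint in $\Lambda$. The shifts are given by $(\tau_{s,z}\omega)_t(x,y):=\omega_{t+s}(x+z,y+z)$. As usual, they and the conductances are assumed to be jointly measurable in time and in $\omega$.

\begin{assumption}\label{A1}
The law $\PP$ is invariant under $\tau_{s,z}$ for all $s\in\R$ and $z\in\Z^d$.
\end{assumption}

Next we define a substitute for the strong component. Fix $\Delta\ge1$ and $\alpha>0$. For $j\in\Z$ put
\begin{equation}
c_j(b):=\frac1\Delta\int_{j\Delta}^{(j+1)\Delta}\omega_t(b)\,\dd t,
\end{equation}
and let $\GG_j$ be the set of $x\in\Z^d$ such that
\begin{equation}\label{E:good}
\sum_{b\in\partial\Lambda}c_j(b)\ge\alpha|\Lambda|^{(d-1)/d}\qquad\text{for all finite connected }\Lambda\ni x.
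\end{equation}

\begin{assumption}\label{A2}
For each $\epsilon>0$ there are $\Delta$ and $\alpha$ such that $\PP(0\notin\GG_0)\le\epsilon$.
\end{assumption}

These two assumptions suffice for the uniform bound. For the return probability we use the following one.

\begin{assumption}\label{A3}
The processes $t\mapsto\omega_t(b)$ are i.i.d.\ over the edges $b$. Each of them is stationary and satisfies $\int_\R\omega_t(b)\,\dd t>0$ almost surely.
\end{assumption}

The dynamics of an edge need not be Markovian, mixing or even ergodic. The edges that are open at a given time need not percolate.

\begin{proposition}\label{prop:perc}
Assumption~\ref{A3} implies Assumptions~\ref{A1} and~\ref{A2}. Assumption~\ref{A2} also holds whenever Assumption~\ref{A1} does and the variables $\omega_0(b)$ are i.i.d.\ and positive.
\end{proposition}

\begin{proof}
Let $\Lambda\ni0$ be finite and connected. The edges joining $\Lambda$ to the infinite component of its complement form a minimal cutset between $0$ and infinity, with at least $|\Lambda|^{(d-1)/d}$ elements. There are at most $C^n$ such cutsets of size $n$ (see, e.g., \cite{BaBe}). Suppose that the $c_0(b)$ are independent and $\PP(c_0(b)<2\alpha)\le\delta$. If $0\notin\GG_0$, then $c_0(b)<2\alpha$ on more than half of some cutset. Hence
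\begin{equation}\label{E:peierls}
\PP(0\notin\GG_0)\le1\wedge\sum_{n\ge1}(2C\sqrt\delta)^n\le C'\sqrt\delta .
\end{equation}
Under Assumption~\ref{A3} we make $\delta$ small by taking first $\Delta$ large and then $\alpha$ small. Assumption~\ref{A1} is clear.

For the second claim, the same argument shows that $\iota(\omega):=\inf_\Lambda|\Lambda|^{-(d-1)/d}\sum_{b\in\partial\Lambda}\omega_0(b)$ is positive a.s. With $\Delta=1$ we have $0\in\GG_0$ as soon as $\int_0^1\iota(\tau_{t,0}\omega)\,\dd t\ge\alpha$.
\end{proof}

\subsection{Results}
Our main theorem concerns the least non-increasing majorant of the return probability,
\begin{equation}
U_\omega(t):=\sup_{s\ge t}\,p_\omega(0,0;s,0).
\end{equation}

\begin{theorem}\label{thm:return}
Suppose that Assumption~\ref{A3} holds. If $d\ge3$, then for $\PP$-a.e.\ $\omega$,
\begin{equation}\label{E:main}
\int_0^\infty U_\omega(t)\,\dd t<\infty\qquad\text{and, in particular,}\qquad p_\omega(0,0;t,0)=o(t^{-1}).
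\end{equation}
If $d=2$, then there is a $\PP$-a.s.\ finite $C(\omega)$ such that
\begin{equation}\label{E:main2}
p_\omega(0,0;t,0)\le C(\omega)\,t^{-1}(\log t)^{19},\qquad t\ge2.
\end{equation}
\end{theorem}

The next theorem allows the edges to be dependent.

\begin{theorem}\label{thm:sup}
Let $d\ge2$ and suppose that Assumptions~\ref{A1} and~\ref{A2} hold. Then for $\PP$-a.e.\ $\omega$,
\begin{equation}\label{E:sup}
\sup_{y\in\Z^d}p_\omega(0,0;t,y)=o\bigl(t^{-d/(d+2)}\bigr),\qquad t\to\infty.
\end{equation}
If $d\ge3$, the same bound holds for the $\ell^2$-norm of $p_\omega(0,0;t,\cdot)$.
\end{theorem}

The $\ell^2$-bound shows that the return probability can come close to $1/t$ only at exceptional times.

\begin{corollary}\label{cor}
Let $d\ge3$ and suppose that Assumptions~\ref{A1} and~\ref{A2} hold. Then, as $t\to\infty$, $t^{2d/(d+2)}p_\omega(0,0;t,0)\to0$ in $\PP$-probability.
\end{corollary}

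Our last result shows that the rates in \eqref{E:main} and \eqref{E:sup} are optimal, and that \eqref{E:main2} fails without a logarithm. Put $g(t):=\log t$ if $d=2$ and $g(t):=1$ if $d\ge3$.

\begin{theorem}\label{thm:lower}
Let $d\ge2$ and let $\lambda(t)\to\infty$ as $t\to\infty$. There is a law $\PP$ obeying Assumption~\ref{A3}, with positive conductances and mixing in time, such that for $\PP$-a.e.\ $\omega$,
\begin{equation}\label{E:lower}
\limsup_{t\to\infty}\frac{\lambda(t)\,t}{g(t)}\,p_\omega(0,0;t,0)=\infty
\quad\text{and}\quad
\limsup_{t\to\infty}\lambda(t)\,t^{d/(d+2)}\sup_yp_\omega(0,0;t,y)=\infty.
\end{equation}
\end{theorem}

In $d\ge3$, the first statement is a sharpened form of Buckley's example. The logarithm in $d=2$ and the second statement appear to be new.

\subsection{Discussion}
A comparison with \eqref{E:static} shows that the dynamics lowers the critical dimension from four to two. In particular, anomalous decay occurs in $d=2,3$, where static i.i.d.\ environments never produce it. We also note that \eqref{E:main} implies transience for every law obeying Assumption~\ref{A3} in $d\ge3$.

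The exponent in \eqref{E:sup} has a simple explanation. Stationarity permits traps of lifetime $t$ to form at a rate of almost $1/t$ per site. By time $s$ the walk has spread over about $s^{d/2}$ sites. So a trap closes on one of these sites once $s^{1+d/2}\approx t$. It then retains the mass $s^{-d/2}\approx t^{-d/(d+2)}$, for which the walk has paid no entrance cost.

Two questions remain. First, we do not determine the power of the logarithm in $d=2$. The value $19$ has not been optimized, and we expect the example to be extremal:

\begin{conjecture}
If $d=2$ and Assumption~\ref{A3} holds, then $p_\omega(0,0;t,0)=o(t^{-1}\log t)$ a.s.
\end{conjecture}

Second, we do not know how far the independence of the edges can be relaxed in Theorem~\ref{thm:return}. It is used in Section~\ref{sec:cross} to exclude traps that travel and carry the walk along.

Several ingredients of the proofs come from earlier work. The idea of counting visits to a good set, and of treating the gaps between them by a first-moment bound, is taken from \cite{BBHK,BLRV}. Deriving decay from isoperimetry through a concave or convex functional is in the spirit of Morris and Peres~\cite{MP}. Its combination with the stationarity of the environment seen from the walk appears in Peres, Sousi and Steif~\cite{PSS}. The use of an unexplored half-space goes back to regeneration arguments such as that of Sznitman and Zerner~\cite{SZ}. Our example combines the sparse scales of \cite{BBHK} with the traps of \cite{Bu}.

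\section{Decay uniformly in the endpoint}\label{sec:sup}

In this section we prove Theorem~\ref{thm:sup} and Corollary~\ref{cor}. We begin with two standard facts.

Let $\check P^{t,y}_\omega$ be the law of the walk started from $y$ at time $t$ and run backward in time with the same jump rates. This is the forward walk in the reversed environment $(\omega_{-t})$, which satisfies each of our assumptions if $\omega$ does. A path on $[s,t]$ that crosses the edges $b_i$ at the times $t_i$ has likelihood $\prod_i\omega_{t_i}(b_i)\exp\{-\int_s^t\sum_{z\sim X_r}\omega_r(X_r,z)\,\dd r\}$ in either direction. Hence, for any function $F\ge0$ of the path on $[s,t]$,
\begin{equation}\label{E:dual}
E_\omega^{s,x}(F;X_t=y)=\check E_\omega^{t,y}(F;X_s=x).
\end{equation}
In particular, $p_\omega(s,\cdot\,;t,\cdot)$ is doubly stochastic, and the $\ell^q$-norms of $p_\omega(0,0;t,\cdot)$ do not increase with $t$.

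Let $\bP$ be the law of $(\omega,(X_t)_{t\in\R})$, where $\omega$ has law $\PP$ and, given $\omega$, the two halves of the path are independent with laws $P^{0,0}_\omega$ and $\check P^{0,0}_\omega$. By \eqref{E:dual}, the measure $\sum_xP^{s,x}_\omega\otimes\check P^{s,x}_\omega$ on two-sided paths does not depend on $s$. Together with Assumption~\ref{A1}, this shows that
\begin{equation}\label{E:stat}
\bP\text{ is invariant under }\theta_s(\omega,X):=\bigl(\tau_{s,X_s}\omega,\,X_{s+\cdot}-X_s\bigr),\qquad s\in\R.
\end{equation}

Now fix $\Delta$ and $\alpha$, abbreviate $Z_j:=X_{j\Delta}$, and count the visits to the good sets by
\begin{equation}
N_{i,n}:=\#\{j\colon i\le j<n,\ Z_j\in\GG_j\}.
\end{equation}
Our first estimate says that these visits spread the walk out diffusively, regardless of what happens between them. It holds in every environment.

\begin{proposition}\label{prop:smooth}
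There is $C=C(d,\Delta,\alpha)$ such that for all $\omega$, all $i\le n$, all $x,y$ and all $L\ge1$,
\begin{equation}
P_\omega^{i\Delta,x}\bigl(Z_n=y,\ N_{i,n}\ge L\bigr)\le CL^{-d/2}.
\end{equation}
\end{proposition}

We first bound the number of visits that are made while the heat kernel is large.

\begin{lemma}\label{lem:level}
Let $u_j(z):=P_\omega^{i\Delta,x}(Z_j=z)$. There is $C=C(d,\Delta,\alpha)$ such that for all $\delta>0$,
\begin{equation}
\sum_{j\ge i}\sum_{z\in\GG_j}u_j(z)\1_{\{u_j(z)\ge\delta\}}\le C\delta^{-2/d}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\EE_j(f):=\sum_bc_j(b)|\nabla_bf|^2$, where $\nabla_bf$ is the increment of $f$ along $b$. We claim that if $f\ge0$ is supported on at most $V$ sites, then
\begin{equation}\label{E:FK}
\sum_{z\in\GG_j}f(z)^2\le4d\,\alpha^{-2}V^{2/d}\EE_j(f).
\end{equation}
For $a\ge0$, let $\Lambda_a$ be the union of those components of $\{f>a\}$ that meet $\GG_j$, and put $h:=\int_0^\infty\1_{\Lambda_a}\dd a$. Then $\{h>a\}=\Lambda_a$ and $h=f$ on $\GG_j$. Also $|\nabla_bh|\le|\nabla_bf|$, because $\partial\Lambda_a\subset\partial\{f>a\}$. Applying \eqref{E:good} to each component gives $\sum_{b\in\partial\Lambda_a}c_j(b)\ge\alpha V^{-1/d}|\Lambda_a|$. Multiplying by $2a$ and integrating, we get
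\begin{equation}
\alpha V^{-1/d}\|h\|_2^2\le\sum_bc_j(b)\,|\nabla_b(h^2)|\le\bigl(4d\,\EE_j(f)\bigr)^{1/2}\|h\|_2,
\end{equation}
which proves \eqref{E:FK}.

Next let $\psi(a):=(a-\delta/2)_+\wedge(\delta/2)$ and $\Phi(a):=\int_0^a\psi$. The function $\Phi$ is convex, and $0\le\Phi(a)\le\delta a$. For $a\le a'$, the set $\{\Phi''=1\}\cap[a,a']$ is an interval of length $\psi(a')-\psi(a)$, so
\begin{equation}\label{E:gap}
\Phi(a)+\Phi(a')-2\Phi\Bigl(\frac{a+a'}2\Bigr)=\int_a^{a'}\bigl[(r-a)\wedge(a'-r)\bigr]\Phi''(r)\,\dd r\ge\frac{(\psi(a')-\psi(a))^2}4.
\end{equation}
Let $Q_j$ be the transition matrix from $Z_j$ to $Z_{j+1}$ and let $\kappa:=\ee^{-2d\Delta}$. Paths with no jump and with one jump show that $Q_j(y,y)\ge\kappa$ and $Q_j(z,y)\ge\kappa c_j(b)$ for $b=\langle z,y\rangle$. The value $u_{j+1}(y)$ is the average of $u_j$ under the probability vector $Q_j(\cdot,y)$. In this average, move the weight $\kappa c_j(b)$ from each of $u_j(z)$ and $u_j(y)$ to their midpoint. Jensen's inequality and \eqref{E:gap} then give
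\begin{equation}
\Phi(u_{j+1}(y))\le\sum_vQ_j(v,y)\Phi(u_j(v))-\frac\kappa4\,c_j(b)\,|\nabla_b\psi(u_j)|^2.
\end{equation}
Average over the $2d$ edges $b$ at $y$, and sum over $y$ and $j$. Since $\sum_y\Phi(u_i(y))\le\delta$, we obtain $\sum_j\EE_j(\psi(u_j))\le C\delta$.

The function $\psi(u_j)$ is supported on at most $2/\delta$ sites and equals $\delta/2$ on $\{u_j\ge\delta\}$. So \eqref{E:FK} yields $\sum_j|\GG_j\cap\{u_j\ge\delta\}|\le C\delta^{-1-2/d}$. Apply this with $2^k\delta$ in place of $\delta$, multiply by $2^{k+1}\delta$, and sum over $k\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
Fix $n$, $y$ and $i_0\le n$. For $L$ a power of two, let
\[
f_L(i,x):=P_\omega^{i\Delta,x}(Z_n=y,\ L\le N_{i,n}<2L).
\]
Let $\Gamma$ be the supremum of $L^{d/2}f_L(i,x)$ over $L$, $x$ and $i_0\le i\le n$. It is finite, since $f_L=0$ for $L>n-i_0$. It suffices to bound $\Gamma$ by a constant, because the claim then follows by summing a geometric series.

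Let $L\ge2$ and $f:=f_{L/2}+f_L$. On the event defining $f_L(i,x)$, each of the first $L/2$ indices $j\ge i$ with $Z_j\in\GG_j$ satisfies $L/2\le N_{j,n}<2L$. By the Markov property,
\begin{equation}\label{E:split}
\frac L2\,f_L(i,x)\le\sum_{j=i}^{n-1}\sum_{z\in\GG_j}u_j(z)f(j,z).
\end{equation}
We have $f\le C\Gamma L^{-d/2}$. Moreover, \eqref{E:dual} gives
\begin{equation}
\sum_{j<n}\sum_{z\in\GG_j}f(j,z)\le\check E_\omega^{n\Delta,y}\,\#\{j<n\colon Z_j\in\GG_j,\ N_{j,n}<2L\}\le2L.
\end{equation}
Split the sum in \eqref{E:split} according to whether $u_j(z)<\delta$. By Lemma~\ref{lem:level}, it is at most $2L\delta+C\Gamma L^{-d/2}\delta^{-2/d}$. With $\delta:=\beta L^{-d/2}$ and $\beta\ge1$ this becomes
\[
L^{d/2}f_L(i,x)\le4\beta+C\beta^{-2/d}\Gamma,
\]
which is also true for $L=1$. Choosing $\beta$ with $C\beta^{-2/d}\le\frac12$, we get $\Gamma\le8\beta$.
\end{proof}

It remains to show that the good sets are visited often enough.

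\begin{lemma}\label{lem:hopf}
Suppose that Assumption~\ref{A1} holds. For $\PP$-a.e.\ $\omega$ with $0\in\GG_0$, the quantity
\begin{equation}
\frac nL\,P_\omega(N_{0,n}\le L),\qquad n,L\in\{1,2,\dots\},
\end{equation}
is bounded, and it tends to zero as $n/L\to\infty$.
\end{lemma}

\begin{proof}
Let $\Omega_0:=\{0\in\GG_0\}$, and assume that $\PP(\Omega_0)>0$. By \eqref{E:stat}, the sequence $\tau_{j\Delta,Z_j}\omega$ is a stationary Markov chain. It is in $\Omega_0$ exactly when $Z_j\in\GG_j$. Start it in $\Omega_0$, let $T_1,T_2,\dots$ be the gaps between its visits to $\Omega_0$, and let $\Pi$ be the transition operator of the chain observed at these visits. By Poincar\'e's and Kac's theorems, $\Pi$ preserves $\PP(\,\cdot\,|\Omega_0)$ and $\bE(T_1;\Omega_0)\le1$. For $a\ge0$ put
\[
\phi_a(\omega):=E_\omega(T_1;T_1>a),\qquad \phi_a^\star:=\sup_{L\ge1}\frac1L\sum_{i=0}^{L-1}\Pi^i\phi_a.
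\]
Hopf's maximal inequality for positive contractions of $L^1$ and $L^\infty$ (see \cite[Section~1.6]{Kr}) states that $\PP(\phi_a^\star>\epsilon,\,\Omega_0)\le\epsilon^{-1}\E(\phi_a;\Omega_0)$. Hence, a.s.\ on $\Omega_0$, we have $\phi^\star_0<\infty$ and $\phi_a^\star\downarrow0$ as $a\to\infty$.

If $N_{0,n}\le L$, then $T_1+\dots+T_L\ge n$, and the terms exceeding $a$ add up to at least $n-aL$. Their sum has $P_\omega$-expectation at most $L\phi_a^\star$. So $P_\omega(N_{0,n}\le L)\le L\phi_a^\star/(n-aL)$ for $n>aL$. Take $a=0$ for the first claim and $a$ large for the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sup}]
The claims do not involve $\Delta$ or $\alpha$. By Assumption~\ref{A2}, it therefore suffices to prove them a.s.\ on $\{0\in\GG_0\}$. By monotonicity of the norms we may take $t=n\Delta$. Let $\beta>1$ and $L:=\lceil\beta n^{2/(d+2)}\rceil$. Proposition~\ref{prop:smooth} gives
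\begin{equation}
\sup_yp_\omega(0,0;t,y)\le P_\omega(N_{0,n}\le L)+C\beta^{-d/2}n^{-d/(d+2)}.
\end{equation}
The first term on the right is $o(n^{-d/(d+2)})$ by Lemma~\ref{lem:hopf}. As $\beta$ is arbitrary, \eqref{E:sup} follows.

Let now $d\ge3$. The function $y\mapsto P_\omega(Z_n=y,\ 2^kL<N_{0,n}\le2^{k+1}L)$ is bounded by $C(2^kL)^{-d/2}$, and its sum is at most $C(\omega)2^kL/n$. The product of these two bounds controls the square of its $\ell^2$-norm. Summing the norms over $k\ge0$ gives
\begin{equation}
\|p_\omega(0,0;t,\cdot)\|_2\le P_\omega(N_{0,n}\le L)+C(\omega)L^{(2-d)/4}n^{-1/2}.
\end{equation}
The last term is at most $C(\omega)\beta^{(2-d)/4}n^{-d/(d+2)}$, and we conclude as before.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We have $p_\omega(0,0;2t,0)\le\|p_\omega(0,0;t,\cdot)\|_2\,\|p_\omega(t,\cdot\,;2t,0)\|_2$. By \eqref{E:dual} and stationarity, the second factor has the law that the first one has in the reversed environment. Apply Theorem~\ref{thm:sup} to both.
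\end{proof}

We close the section with three estimates for later use. The first is the forward-backward martingale argument of Lyons and Zheng~\cite{LZ}.

\begin{lemma}\label{lem:apriori}
Suppose that Assumption~\ref{A1} holds. There are $C_1=C_1(d)$ and $C_2=C_2(d,\Delta,\alpha)$ such that for all $w\ge1$,
\begin{equation}\label{E:LZ}
\bE\max_{0\le t\le w}|X_t|^4\le C_1w^2
\end{equation}
and
\begin{equation}\label{E:weak}
\bP\bigl(p_\omega(0,0;w,X_w)>C_2w^{-d/2}\bigr)\le4\,\PP(0\notin\GG_0).
\end{equation}
If Assumption~\ref{A2} holds as well, then $\PP$-a.s.
\begin{equation}\label{E:exit}
\lim_{R\to\infty}P_\omega(S_{3R}\le R^2\log R)=1.
\end{equation}
\end{lemma}

\begin{proof}
Let $v_s:=\sum_{y\sim X_s}\omega_s(X_s,y)(y-X_s)$. The process $M_t:=X_t-\int_0^tv_s\,\dd s$ is a martingale with jumps of size one, occurring at rate at most $2d$. By \eqref{E:stat}, so is $\check M_t:=X_{w-t}-X_w-\int_{w-t}^wv_s\,\dd s$ in the backward filtration. Since $2X_t=M_t-\check M_w+\check M_{w-t}$, the Burkholder--Davis--Gundy inequality yields \eqref{E:LZ}.

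For \eqref{E:weak} we may assume that $n:=\lfloor w/\Delta\rfloor\ge1$. Write $p_\omega(0,0;w,\cdot)=p'+p''$, where $p'$ comes from the paths with $N_{0,n}\ge n/2$. Proposition~\ref{prop:smooth} gives $p'\le Cw^{-d/2}$. By \eqref{E:stat} and Markov's inequality, $\E\|p''\|_1\le2\PP(0\notin\GG_0)$. Wherever $p'+p''>2Cw^{-d/2}$ we have $p'+p''\le2p''$, and \eqref{E:weak} follows.

For \eqref{E:exit} we may again assume that $0\in\GG_0$. With $n:=\lfloor\Delta^{-1}R^2\log R\rfloor$ and $L:=\lfloor R^2\sqrt{\log R}\rfloor$, Proposition~\ref{prop:smooth} and Lemma~\ref{lem:hopf} show that
\[
P_\omega(Z_n\in B_{3R})\le C(\omega)L/n+CR^dL^{-d/2}\longrightarrow0.\qedhere
\]
\end{proof}

\section{Smoothing by crossing a box}\label{sec:cross}

In this section and the next we work under Assumption~\ref{A3}, and the constants $c,C$ may depend on $d$ and $\PP$. Our goal here is to show that a walk cannot travel a distance $R$ without being spread over about $R^d$ sites. The difficulty is that the journey may be interrupted by many very long stays in traps, so we have no control over its duration.

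Let $K\ge2$ be an integer, to be fixed in Lemma~\ref{lem:flux}. For an integer $m\ge1$ put
\begin{equation}
q(s,x;y):=P_\omega^{s,x}\bigl(X_{s+m^2}=y,\ X_t\in B(x,Km)\text{ for all }t\in[s,s+m^2]\bigr)
\end{equation}
and $D(s,x):=\{y\colon q(s,x;y)\le Km^{-d}\}$. Call the point $(s,x)$ \emph{regular} if
\begin{equation}
\sum_{y\in D(s,x)}q(s,x;y)\ge\tfrac12.
\end{equation}
This property depends only on the edges that meet $B(x,Km)$. For fixed $x$ it defines a closed set of times, because the sum is upper semicontinuous in $s$. By \eqref{E:LZ}, \eqref{E:weak} and Markov's inequality,
\begin{equation}\label{E:regular}
\lim_{K\to\infty}\,\sup_{m\ge1}\,\PP\bigl((0,0)\text{ is not regular}\bigr)=0.
\end{equation}

We now define a sequence of \emph{trials of scale $m$}. The first trial begins at the first time $\sigma_1$ when $(t,X_t)$ is regular. A trial that begins at time $\sigma_i$ ends at time $\sigma_i+m^2$, or when the walk leaves $B(X_{\sigma_i},Km)$, whichever comes first. It \emph{succeeds} if the walk has not left this box and $X_{\sigma_i+m^2}\in D(\sigma_i,X_{\sigma_i})$. The next trial begins at the first time, not earlier than the end of this one, at which $(t,X_t)$ is regular. Given $\omega$ and the past, each trial succeeds with probability at least $\frac12$. Let $\zeta$ be the time at which the first successful trial ends, with $\zeta:=\infty$ if there is none.

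\begin{lemma}\label{lem:nu}
There are measures $\nu^{s,x}_\omega$ on $[s,\infty)$, of total mass at most $2$ and covariant under shifts, such that for every $y\in\Z^d$,
\begin{equation}
P_\omega^{s,x}(\zeta\in\dd a,\ X_\zeta=y)\le Km^{-d}\,\nu_\omega^{s,x}(\dd a).
\end{equation}
\end{lemma}

\begin{proof}
Put $\nu_\omega^{s,x}(\dd a):=\sum_{i\ge1}P_\omega^{s,x}(\text{the first $i-1$ trials fail},\ \sigma_i+m^2\in\dd a)$. The $i$-th term has mass at most $2^{1-i}$. The inequality follows from the strong Markov property at $\sigma_i$ and the definition of $D$.
\end{proof}

The main result of this section is as follows.

\begin{proposition}\label{prop:cross}
For $R\ge3$, use trials of scale $m_R:=\lceil R/(\log R)^3\rceil$. Then
\begin{equation}
\bP(S_R<\zeta)\le C\ee^{-c(\log R)^2}.
\end{equation}
\end{proposition}

We will find regular points in territory that the walk has not yet explored. Call $x\cdot e_1$ the \emph{level} of $x$, and set $M:=12Km$. A walk started at level $j$ makes a \emph{$k$-crossing} if it hits level $j+k$ before level $j-1$. It makes a \emph{regular crossing} if it makes an $M$-crossing and, on the way, visits a regular point with level in $[j+M/3,j+2M/3]$. Define
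\begin{equation}
\gamma_k:=\E\bigl[\omega_0(-e_1,0)P_\omega(k\text{-crossing})\bigr],\qquad
\gamma^\star:=\E\bigl[\omega_0(-e_1,0)P_\omega(\text{regular crossing})\bigr].
\end{equation}
Both integrands depend only on edges with both endpoints at level $-1$ or higher.

\begin{lemma}\label{lem:flux}
We have $\gamma_k\le1/(k+1)$ for all $k\ge1$. Moreover, $K$ can be chosen so that $\gamma^\star\ge c/M$ for all $m\ge1$.
\end{lemma}

\begin{proof}
Let $\phi(t,x)$ be the $P_\omega^{t,x}$-probability of hitting level $k$ before level $-1$. It vanishes on level $-1$, equals one on level $k$, and solves $\partial_t\phi+L_t\phi=0$ in between. Jointly with $\omega$, it is stationary under time shifts and under shifts orthogonal to $e_1$. Hence $L_0\phi(0,\cdot)$ and $\phi(0,\cdot)L_0\phi(0,\cdot)$ have mean zero at the levels $0,\dots,k-1$. Write
\[
a_j:=\omega_0((j-1)e_1,je_1),\qquad \delta_j:=\phi(0,je_1)-\phi(0,(j-1)e_1),\qquad 0\le j\le k.
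\]
In the first identity the edges orthogonal to $e_1$ cancel. It thus says that $\E(a_j\delta_j)$ does not depend on $j$, and so equals $\E(a_0\delta_0)=\gamma_k$. In the second identity these edges contribute a non-positive amount. Summing it by parts over the levels gives $\sum_{j=0}^k\E(a_j\delta_j^2)\le\E(a_k\delta_k)=\gamma_k$. Since $\gamma_k^2\le\E(a_j\delta_j^2)$ for each $j$, we get $(k+1)\gamma_k^2\le\gamma_k$.

For the second claim, let $w:=\beta M^2$. By \eqref{E:weak}, with $\Delta$ and $\alpha$ such that $\PP(0\notin\GG_0)\le\frac1{16}$,
\[
\bP(|X_w|\le2M)\le\tfrac14+C_2w^{-d/2}(4M+1)^d\le\tfrac12
\]
for a large $\beta$ that does not depend on $K$ or $m$. By symmetry, $\bP(X_w\cdot e_1>2M)\ge\frac1{4d}$.

Divide $[0,w]$ into $J\le K$ intervals of equal length. By \eqref{E:stat} and \eqref{E:LZ}, the probability that in some interval the walk moves by $M/8$ or more from its position at the left endpoint is at most $C\beta^2/J$. Fix $J$ so that this is at most $\frac1{16d}$. Then use \eqref{E:stat} and \eqref{E:regular} to fix $K\ge J$ so that, with probability at least $1-\frac1{16d}$, the point $(t,X_t)$ is regular at all $J$ left endpoints. With probability at least $\frac1{8d}$, we have $X_w\cdot e_1>2M$ and neither of the two bad events occurs.

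Suppose that this is the case, and let $1\le j\le M$. The last jump from level $j-1$ to level $j$ before the walk first hits level $j+M$ starts an $M$-crossing. At some time $t$ during this crossing the walk is at level $j+M/2$. Let $t'$ be the left endpoint of the interval containing $t$. On $[t',t]$ the level stays above $j+M/4$, so $t'$ belongs to the crossing too. The point $(t',X_{t'})$ is regular, and its level is within $M/8$ of $j+M/2$. So the crossing is regular.

The expected number of jumps in direction $e_1$ during $[0,w]$ that are followed by a regular crossing is therefore at least $\frac M{8d}$. By the Markov property and \eqref{E:stat}, this expectation equals $w\gamma^\star$. Hence $\gamma^\star\ge1/(8d\beta M)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cross}]
We may assume that $R$ is so large that $M+2\le R/2$, where $m=m_R$. For $j\ge0$ let $\rho_j$ be the hitting time of level $j$. Let $\FF_j$ be generated by the path up to time $\rho_j$ and by the whole trajectories of the edges that have an endpoint below level $j$. The quenched law of the stopped path depends only on these edges. So, given $\FF_j$ and $\rho_j<\infty$, the remaining edges have their original law. By stationarity, this stays true after the shift by $(\rho_j,X_{\rho_j})$.

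An \emph{attempt at level $j$} starts at time $\rho_j$. It is \emph{launched} if the next jump occurs within unit time and has direction $e_1$. It then lasts until the walk hits level $j$ or level $j+1+M$. If the attempt is not launched, set $\xi:=1$ and $\eta:=0$. Otherwise let $j+\xi-1$ be the highest level it reaches, and let $\eta$ be the indicator that the launching jump is followed by a regular crossing. Thus $1\le\xi\le M+2$. The next attempt is made at level $j+\xi$, provided that $\rho_{j+\xi}<\infty$. In that case $\xi$ and $\eta$ are determined by $\FF_{j+\xi}$.

Given $\omega$ and $X_{\rho_j}=y$, the launch occurs at time $\rho_j+s$, $s\in[0,1]$, with a density that lies between $\ee^{-2d}$ and $1$ times $\omega_{\rho_j+s}(y,y+e_1)$. Hence, on $\{\rho_j<\infty\}$,
\begin{equation}
\bP(\xi\ge k+2\,|\,\FF_j)\le\gamma_k\quad(1\le k\le M),\qquad \bP(\eta=1\,|\,\FF_j)\ge\ee^{-2d}\gamma^\star.
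\end{equation}
By Lemma~\ref{lem:flux}, $\bE(\xi|\FF_j)\le C\log M$ and $\bE(\eta|\FF_j)\ge c/M$. Let $\vartheta:=\epsilon/(M\log M)$, with $\epsilon>0$ a small constant. Then $\vartheta\xi\le1$, so that $\ee^{\vartheta\xi-\eta}\le1+2\vartheta\xi-\eta/2$. If $\epsilon$ is small enough, it follows that
\begin{equation}
\bE\bigl(\ee^{\vartheta\xi-\eta}\,\big|\,\FF_j\bigr)\le1.
\end{equation}

Let $0=j_0<j_1<\cdots$ be the levels of the successive attempts, and let $\eta_0,\eta_1,\dots$ be their outcomes. Then $\exp\{\vartheta j_i-\sum_{l<i}\eta_l\}\1_{\{\rho_{j_i}<\infty\}}$ is a supermartingale in $i$. Stop it at the first index $I$ with $j_I>R/2$, and note that $j_I\le R$. With $n:=\lfloor\vartheta R/4\rfloor$ we get
\begin{equation}
\bP\Bigl(\rho_{R+1}<\infty,\ \sum_{l<I}\eta_l\le n\Bigr)\le\ee^{-\vartheta R/4}.
\end{equation}
Suppose instead that $\sum_{l<I}\eta_l>n$. Then before time $\rho_{R+1}$ the walk visits $n+1$ regular points whose levels differ pairwise by at least $2M/3>2Km$. Each of these visits happens during a trial, and no two happen during the same one. So at least $n$ trials have ended by time $\rho_{R+1}$.

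The same holds in each of the $2d$ coordinate directions. The probability that $n$ trials take place and all fail is at most $2^{-n}$. Therefore $\bP(S_R<\zeta)\le2d\,\ee^{-\vartheta R/4}+2^{-n}$. Finally, $\vartheta R\ge c(\log R)^2$.
\end{proof}

\section{Decay of the return probability}\label{sec:return}

Here we prove Theorem~\ref{thm:return}. To take care of all return times at once, define
\begin{equation}
H_\omega(s,x):=\sup_{t\ge s}\,p_\omega(s,x;t,0)\le1.
\end{equation}
The Markov property gives
\begin{equation}\label{E:UH}
U_\omega(s)\le E_\omega H_\omega(s,X_s).
\end{equation}
We will integrate this over $s$ and sort the contributions by the distance that the walk has traveled. For $R$ a power of two, let
\begin{equation}
I_R(\omega):=E_\omega\int_{S_{R/2}}^{S_R}H_\omega(s,X_s)\,\dd s.
\end{equation}

\begin{proposition}\label{prop:IR}
For $\PP$-a.e.\ $\omega$ and all sufficiently large powers of two $R$,
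\begin{equation}\label{E:IR}
E_\omega S_R\le R^2(\log R)^3\qquad\text{and}\qquad I_R(\omega)\le CR^{2-d}(\log R)^{6d+6}.
\end{equation}
\end{proposition}

We will use Proposition~\ref{prop:cross} twice. Forward from time $s$, it bounds $H_\omega$. Backward from time $s$, it produces the factor $R^{-d}$. We start with the first of these.

\begin{lemma}\label{lem:H}
For all $R\ge3$ we have $\E\sum_{x\in B_R}H_\omega(0,x)\le C(\log R)^{3d+1}$.
\end{lemma}

\begin{proof}
By stationarity, $\E H_\omega(0,-x)=\E\sup_tp_\omega(0,0;t,x)$. Let $r:=|x|-1\ge3$ and use trials of scale $m_r$. If $X_t=x$, then $S_r\le t$, so either $S_r<\zeta$ or $\zeta\le t$. By Lemma~\ref{lem:nu} and double stochasticity,
\begin{equation}
P_\omega(\zeta\le t,\ X_t=x)\le Km_r^{-d}\int_{[0,t]}\nu_\omega^{0,0}(\dd a)\sum_yp_\omega(a,y;t,x)\le2Km_r^{-d}.
\end{equation}
Thus $\sup_tp_\omega(0,0;t,x)\le P_\omega(S_r<\zeta)+2Km_r^{-d}$. By Proposition~\ref{prop:cross}, the mean of the right-hand side is at most $C|x|^{-d}(\log|x|)^{3d}$. Now sum over $x$.
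\end{proof}

The next lemma controls integrals up to the exit time, although $\bE S_R$ may be infinite. Let $\DD_R$ be the set of $\omega$ for which the \emph{backward} walk from $(0,0)$ leaves $B_{3R}$ within time $R^2\log R$ with probability at least $\frac12$. By \eqref{E:exit} for the reversed environment, almost every $\omega$ lies in $\DD_R$ for all large $R$.

\begin{lemma}\label{lem:kac}
Let $F\ge0$ be a function of $\omega$ and the two-sided path. Let $\Psi$ be a function of $\omega$ and $(X_t)_{t\ge0}$ such that $0\le\Psi\le\int_0^{S_R}F\circ\theta_s\,\dd s$. Then
\begin{equation}
\E\bigl(\1_{\DD_R}E_\omega\Psi\bigr)\le2R^2(\log R)\,\bE F.
\end{equation}
\end{lemma}

\begin{proof}
Put $w:=R^2\log R$, and let $A$ be the event that $|X_{-t}|>3R$ for some $t\in[0,w]$. The two halves of the path are independent given $\omega$. Using also \eqref{E:stat}, we get
\begin{equation}
\tfrac12\,\E\bigl(\1_{\DD_R}E_\omega\Psi\bigr)\le\bE(\1_A\Psi)\le\bE\Bigl(F\int_0^\infty\1_{A\cap\{S_R>s\}}\circ\theta_{-s}\,\dd s\Bigr).
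\end{equation}
If the last integrand is non-zero at $s$, then the path stays in $B_{2R}$ during $[-s,0]$, and it is outside $B_{2R}$ at some time in $[-s-w,-s]$. So the time that the backward path takes to leave $B_{2R}$ lies in $[s,s+w]$. This confines $s$ to an interval of length $w$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:IR}]
Lemma~\ref{lem:kac} with $F=1$ shows that
\[
\PP\bigl(\DD_R\cap\{E_\omega S_R>R^2(\log R)^3\}\bigr)\le2(\log R)^{-2}.
\]
This is summable over the powers of two, so the first bound in \eqref{E:IR} follows from the Borel--Cantelli lemma.

For the second bound, set $m:=m_{R/4}$. We apply Section~\ref{sec:cross} to the reversed environment, that is, to backward walks. Let $\check\zeta$ be the time at which the first successful backward trial of scale $m$ ends. Let $\check\nu_\omega^{s,x}$ be the corresponding measure on $(-\infty,s]$ from Lemma~\ref{lem:nu}.

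Let $S_{R/2}\le s<S_R$, and follow the path backward from $(s,X_s)$. Its diameter on $[0,s]$ exceeds $R/2$, so it leaves $B(X_s,R/4)$ at a non-negative time. Call $s$ \emph{exceptional} if it does so before a successful backward trial has ended. This property depends only on $\omega$ and the path on $[0,s]$. Write $I_R=I_R'+I_R''$, where $I_R'$ is the contribution of the exceptional times.

Apply Lemma~\ref{lem:kac} with $\Psi$ the Lebesgue measure of the set of exceptional times, and with $F$ the indicator that the backward walk from $(0,0)$ leaves $B_{R/4}$ before a successful trial has ended. Since $H_\omega\le1$, Proposition~\ref{prop:cross} gives
\begin{equation}
\E(\1_{\DD_R}I_R')\le CR^2(\log R)\,\ee^{-c(\log R)^2}.
\end{equation}
By the Borel--Cantelli lemma, a.s.\ $I_R'\le R^{-d}$ for all large $R$.

If $s$ is not exceptional, then $\check\zeta\ge0$. Hence, by \eqref{E:dual},
\begin{equation}
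I_R''\le\int_0^\infty\dd s\sum_{x\in B_R}H_\omega(s,x)\,\check P_\omega^{s,x}\bigl(\check\zeta\ge0,\ X_0=0,\ X_t\in B_R\text{ for all }t\in[0,s]\bigr).
\end{equation}
Use the strong Markov property at $\check\zeta$, then Lemma~\ref{lem:nu}, and then \eqref{E:dual} again. This bounds the last probability by
\begin{equation}
Km^{-d}\int_{[0,\infty)}\check\nu_\omega^{s,x}(\dd a)\sum_yP_\omega(X_a=y,\ S_R>a)
=Km^{-d}\,E_\omega\,\check\nu_\omega^{s,x}\bigl([0,S_R)\bigr).
\end{equation}
Therefore $I_R''\le Km^{-d}E_\omega\VV_\omega([0,S_R))$, where $\VV_\omega$ is the measure on $\R$ given by
\begin{equation}
\VV_\omega:=\int_\R\dd s\sum_{x\in B_R}H_\omega(s,x)\,\check\nu_\omega^{s,x}.
\end{equation}

The random measure $\VV_\omega$ is stationary under time shifts. Shifting $s$ to zero and using Lemma~\ref{lem:H}, we find that
\begin{equation}
\E\,\VV_\omega([0,1))=\E\sum_{x\in B_R}H_\omega(0,x)\,\check\nu_\omega^{0,x}(\R)\le C(\log R)^{3d+1}.
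\end{equation}
Let $V_R^\star:=\sup_{n\ge1}n^{-1}\VV_\omega([0,n))$. The maximal ergodic theorem gives
\[
\PP\bigl(V_R^\star>(\log R)^{3d+3}\bigr)\le C(\log R)^{-2}.
\]
So, almost surely, for all large powers of two $R$,
\begin{equation}
I_R''\le Km^{-d}\,V_R^\star\,(1+E_\omega S_R)\le CR^{-d}(\log R)^{3d}\cdot(\log R)^{3d+3}\cdot R^2(\log R)^3.
\end{equation}
Together with the bound on $I_R'$, this proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:return}]
Let $R_0=R_0(\omega)$ be a power of two such that \eqref{E:IR} holds for all powers of two $R\ge R_0$. By \eqref{E:UH},
\begin{equation}
\int_0^\infty U_\omega(s)\,\dd s\le E_\omega S_{R_0}+\sum_{k\ge1}I_{2^kR_0}(\omega),
\end{equation}
which is finite when $d\ge3$. A non-increasing integrable function is $o(1/t)$, so \eqref{E:main} follows.

Let $d=2$, let $t$ be large, and let $R_t$ be the power of two in $[t^2,2t^2)$. The walk makes on average at most $4t$ jumps by time $t$, so $P_\omega(S_{R_t}\le t)\le4/t$. Summing over powers of two, we get
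\begin{equation}
tU_\omega(t)\le\int_0^tU_\omega(s)\,\dd s\le E_\omega S_{R_0}+\sum_{R_0<R\le R_t}I_R(\omega)+4\le C(\omega)(\log t)^{19}.
\end{equation}
This is \eqref{E:main2}.
\end{proof}

\section{An environment with the slowest decay}\label{sec:lower}

It remains to prove Theorem~\ref{thm:lower}. Let $1=t_0<t_1<t_2<\cdots$ be a sequence to be chosen later. For each edge $b$ and each $k\ge1$, let $\eta^k_t(b)$ be a stationary Markov chain on $\{0,1\}$ that jumps from $0$ to $1$ at rate $2^{-k}/t_k$ and from $1$ to $0$ at rate $(1-2^{-k})/t_k$. All these chains are independent. Set
\begin{equation}
\omega_t(b):=1/t_k,\qquad\text{where }k\text{ is the largest index with }\eta^k_t(b)=1,
\end{equation}
with $k:=0$ if there is no such index. Since $\PP(\eta^k_t(b)=1)=2^{-k}$, this is well defined and positive. The environment obeys Assumption~\ref{A3}. It is mixing in time, being a factor of a product of mixing processes.

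\begin{proposition}\label{prop:lower}
There are $\epsilon_k\to0$, depending only on $d$, with the following property. Given $t_1,\dots,t_{k-1}$, there is $c_k>0$ such that for all sufficiently large $t_k$, and whatever the later terms of the sequence, each of the bounds
\begin{align}
\max_{t_k\le t\le3t_k}p_\omega(0,0;t,0)&\ge c_k\,g(t_k)/t_k,\label{E:low1}\\
\sup_yp_\omega(0,0;t_k/k,y)&\ge c_k\,t_k^{-d/(d+2)}\label{E:low2}
\end{align}
holds with probability at least $1-\epsilon_k$.
\end{proposition}

The logarithm in $d=2$ comes from the next lemma, which needs no ellipticity. The proof uses a logarithmic test function, as in Moser~\cite{Mo}.

\begin{lemma}\label{lem:green}
Let $d=2$ and suppose that Assumption~\ref{A1} holds. There is an absolute constant $C$ such that for all $w\ge2$,
\begin{equation}
\E\Bigl[\Bigl(1+\int_0^wp_\omega(0,0;s,0)\,\dd s\Bigr)^{-1}\Bigr]\le\frac C{\log w}.
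\end{equation}
\end{lemma}

\begin{proof}
The function $f(t,x):=1+\int_t^wp_\omega(t,x;s,0)\,\dd s$ solves $-\partial_tf=L_tf+\1_{\{0\}}$ on $[0,w]$. It satisfies $1\le f\le1+w$ and $f(w,\cdot)=1$. Let
\[
\chi(x):=\Bigl(1-\frac{\log(1+|x|)}{\log(1+w^{1/4})}\Bigr)_+.
\]
Then $\chi(0)=1$, $\sum_b|\nabla_b\chi|^2\le C/\log w$ and $\sum_x\chi(x)^2\le C\sqrt w$. The edge $b=\langle x,y\rangle$ contributes to $\sum\chi^2L_tf/f$ the amount
\[
\omega_t(b)\Bigl(\chi(x)^2\frac{f(t,y)}{f(t,x)}+\chi(y)^2\frac{f(t,x)}{f(t,y)}-\chi(x)^2-\chi(y)^2\Bigr)\ge-|\nabla_b\chi|^2.
\]
Hence $-\frac{\dd}{\dd t}\sum\chi^2\log f\ge1/f(t,0)-C/\log w$. Integration gives
\[
\int_0^w\frac{\dd t}{f(t,0)}\le\frac{Cw}{\log w}+C\sqrt w\,\log(1+w).
\]
By stationarity, $\E[1/f(t,0)]\ge\E[1/f(0,0)]$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
The constants $c_k$, $C_k$, $i_k$ and $r_k$ below may depend on $d$, $k$ and $t_1,\dots,t_{k-1}$, but not on $t_k,t_{k+1},\dots$ The values of $c_k$ and $C_k$ may change from line to line. We say that an event is \emph{likely} if its probability tends to one as $k\to\infty$, uniformly in the sequence $(t_j)$.

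Call an edge \emph{clear at time $s$} if $\eta^j(b)=0$ throughout $[s,s+1]$ for all $j\ge k$. This has probability at least $1-2^{2-k}$, and it implies that $\omega_t(b)\ge1/t_{k-1}$ on $[s,s+1]$. If $x$ and $y$ are joined by a path of at most $r$ such edges, then
\begin{equation}\label{E:path}
p_\omega(s,x;s+1,y)\ge\ee^{-2d}\,t_{k-1}^{-r}/r!\,.
\end{equation}

Let $\mathbb H:=\{ae_1+a'e_2\colon a\in\Z,\ a'\ge0\}$. For $i\ge1$ put $y_i:=2ie_1$, $x_i:=y_i-e_2$ and $b_i:=\langle x_i,y_i\rangle$. The \emph{stars} formed by the $2d$ edges at the sites $x_i$ are disjoint, and they contain no edge of $\mathbb H$. By the Peierls argument in the half-plane, for fixed $s$ and $i$ it is likely, uniformly in $i$, that $0$ and $y_i$ are joined in $\mathbb H$ by edges that are clear at time $s$. Given $i_k$, we can choose $r_k$ so that for each $i\le i_k$ this remains likely with a path of at most $r_k$ edges. We call such a path \emph{short}.

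\smallskip
\emph{Proof of \eqref{E:low1}.} Let $A_i$ be the event that
\begin{enumerate}
\item $\eta^k=1$ throughout $[0,2t_k]$ on all edges at $x_i$ other than $b_i$;
\item $\eta^j(b_i)=0$ throughout $[0,3t_k]$ for all $j>k$;
\item for some $\sigma\in[t_k,2t_k]$, we have $\eta^k(b_i)=1$ on $[0,\sigma)$ and $\eta^k(b_i)=0$ on $[\sigma,3t_k]$.
\end{enumerate}
These events are independent, and $\PP(A_i)\ge c_k$. For a suitable $i_k$ it is thus likely that $A_i$ occurs for some $i\le i_k$. Take the first such $i$. The pair $(i,\sigma)$ is independent of the edges of $\mathbb H$. So it is likely that $0$ and $y_i$ are joined by a short clear path at time $0$, and by another one at time $\sigma$. The edge $b_i$ is clear at time $\sigma$ as well. By \eqref{E:path},
\begin{equation}
p_\omega(0,0;1,y_i)\ge c_k\qquad\text{and}\qquad p_\omega(\sigma,x_i;\sigma+1,0)\ge c_k.
\end{equation}
During $[0,\sigma)$ the edge $b_i$ has conductance $1/t_k$, and the walk leaves $x_i$ at rate at most $2d/t_k$. Decomposing according to the last jump, we get
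\begin{equation}
p_\omega(1,y_i;\sigma,x_i)\ge\frac{\ee^{-4d}}{t_k}\int_1^{t_k}p_\omega(1,y_i;s,y_i)\,\dd s.
\end{equation}
The integral is at least $\ee^{-2d}$ once $t_k\ge2$. If $d=2$ and $t_k$ is large, Lemma~\ref{lem:green} and Markov's inequality make it likely that the integral is at least $c_k\log t_k$ for all $i\le i_k$ simultaneously. Multiplying the three factors gives $p_\omega(0,0;\sigma+1,0)\ge c_kg(t_k)/t_k$.

\smallskip
\emph{Proof of \eqref{E:low2}.} Call $x$ a \emph{dead end at time $s$} if $\eta^k_s=0$ on $\langle x,x+e_2\rangle$ and $\eta^k_s=1$ on all other edges at $x$. The events that $b_i$ is clear at time $0$ and $x_i$ is a dead end at time $1$ are independent, and their probability is at least $c_k$. As above, the following event is therefore likely: some $x$ with $|x|\le C_k$ is a dead end at time $1$ and satisfies $p_\omega(0,0;1,x)\ge c_k$. Say that $(s,z)$ is \emph{well placed} if this event occurs for $\tau_{s,z}\omega$.

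Write $u_s:=p_\omega(0,0;s,\cdot)$, and let $1\le w\le s\le2w$. We claim that, uniformly in $w$ and $s$, it is likely under $\bP$ that
\begin{equation}\label{E:three}
(s,X_s)\text{ is well placed}\qquad\text{and}\qquad c_kw^{-d/2}\le u_s(X_s)\le C_kw^{-d/2}.
\end{equation}
The first property follows from \eqref{E:stat}. The upper bound follows from \eqref{E:weak} and \eqref{E:peierls}, with $\Delta=1$ and $\alpha=1/(2t_{k-1})$. For the lower bound, note that $|X_s|\le k\sqrt w$ is likely by \eqref{E:LZ}, while
\[
P_\omega\bigl(|X_s|\le k\sqrt w,\ u_s(X_s)<\delta\bigr)\le\delta\,(3k\sqrt w)^d.
\]

By Markov's inequality, it is likely that the $P_\omega$-probability of \eqref{E:three}, averaged over $s\in[w,2w]$, is at least $\frac12$. By the upper bound in \eqref{E:three}, the average number of well placed $(s,z)$ with $u_s(z)\ge c_kw^{-d/2}$ is then at least $w^{d/2}/(2C_k)$. Each of them gives a dead end $x$ at time $s+1$ with $u_{s+1}(x)\ge\delta:=c_kw^{-d/2}$, and each $x$ arises from at most $C_k$ sites $z$. Let $n(s)$ be the number of dead ends $x$ at time $s$ with $u_s(x)\ge\delta$. We have shown that it is likely that
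\begin{equation}\label{E:count}
\int_0^{2w+1}n(s)\,\dd s\ge c_kw^{1+d/2}.
\end{equation}

Let $\sigma$ be the first time at which $\eta^k(\langle x,x+e_2\rangle)$ jumps to $1$ for one of the sites $x$ counted by $n$. The process $u_s$ is continuous and adapted to the natural filtration of the chains, and $n(s)\le1/\delta$. So these jumps occur with the bounded intensity $2^{-k}n(s)/t_k$, and
\begin{equation}\label{E:comp}
\E\int_0^\sigma\frac{2^{-k}n(s)}{t_k}\,\dd s\le1.
\end{equation}
Choose $w:=\beta_kt_k^{2/(d+2)}$, where $\beta_k$ does not depend on $t_k$ and is so large that the right-hand side of \eqref{E:count} exceeds $k2^kt_k$. By \eqref{E:comp}, the probability that \eqref{E:count} holds and $\sigma>2w+1$ is at most $1/k$. So it is likely that $\sigma<\infty$.

At time $\sigma$ we have $u_\sigma(x)\ge\delta$, and $\eta^k=1$ on all edges at $x$. By the strong Markov property, the latter persists for an additional time $t_k/k$ with probability at least $\ee^{-2d/k}$. In that case $u_{\sigma+t_k/k}(x)\ge\ee^{-2d}\delta$. Since $\sup_yu_t(y)$ does not increase with $t$, and $\delta=c_k\beta_k^{-d/2}t_k^{-d/(d+2)}$, this proves \eqref{E:low2}.
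\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose the $t_k$ one after another, each so large that Proposition~\ref{prop:lower} applies, that $t_k\ge k^2$, and that $\lambda(t)\ge k^2/c_k$ for all $t\ge t_k/k$. The probability that \eqref{E:low1} and \eqref{E:low2} both hold tends to one. Almost surely, they therefore hold for infinitely many $k$. For each such $k$, both expressions in \eqref{E:lower} are at least $k$ at some time $t\ge t_k/k$.
\end{proof}

\end{document}
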